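# Diffeological homological algebra versus functional analysis: a comparison theorem and its independence from ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether Wu's homological algebra of diffeological vector spaces recovers the homological algebra of functional analysis. In ZFC, every diffeological Ext group between Fréchet spaces is a derived limit of spaces of operators. After adding $\beth_\omega$ Cohen reals, the bounded derived category of separable locally pseudoconvex F-spaces embeds fully faithfully in that of diffeological vector spaces. In that model, diffeological Ext equals Palamodov–Vogt Ext for nuclear Fréchet spaces and quasi-Banach Ext for separable Banach spaces, in all degrees. Under the continuum hypothesis, every infinite-dimensional separable Fréchet space has a nonsplit diffeological extension by $\mathbb R$. So the comparison is independent of ZFC, and so is the vanishing of $\operatorname{Ext}^1(C^\infty(\mathbb R),\mathbb R)$.

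## 1. Introduction

Wu [Wu] showed that the category $\mathrm{DVect}$ of diffeological vector spaces is quasi-abelian with enough projectives. Its short exact sequences consist of a linear induction followed by a linear subduction. We write $\operatorname{Ext}^n_D$ for its Ext groups, regarded as vector spaces. They agree with the Yoneda groups.

A main purpose of this theory, and of the related theory of Costello and Gwilliam [CG], is to do homological algebra with the function spaces of analysis. These spaces already have a homological algebra, developed by Palamodov [Pa] and Vogt [Vo] for Fréchet spaces and by Kalton [Ka] and others for quasi-Banach spaces. The basic question is whether the two theories agree. Their morphisms agree [KM], but a diffeological extension of two Fréchet spaces need not obviously be a topological vector space at all.

### Previous results

Wu proved that the Borel sequence $0\to\ker\to C^\infty(\mathbb R)\to\mathbb R^{\mathbb N}\to0$ is exact and nonsplit in $\mathrm{DVect}$. Christensen and Wu [CW] proved that a finite-dimensional subspace is a smooth summand if smooth linear functionals separate the points of the ambient space. To my knowledge, no group $\operatorname{Ext}^n_D(V,W)$ with $n\ge1$ has been determined for Fréchet spaces with $\dim V=\infty$ and $W\neq0$.

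The closest results are in condensed mathematics. Clausen and Scholze proved a vanishing theorem for Ext from spaces of $p$-measures to quasi-Banach spaces [Sc]. Bergfalk, Hrušák and Lambie-Hanson [BHL] showed that the higher derived limits of the Mardešić–Prasolov system [MP] vanish after adding $\beth_\omega$ Cohen reals. Bannister [Ba] extended this to an additivity theorem for systems built from direct sums of abelian groups. As a consequence, separable solid $\mathbb Q_p$-Banach spaces consistently have no higher Ext into $\mathbb Q_p$ [BL, Theorem B]. The inverse systems that arise over $\mathbb R$ are defined by archimedean bounds and are not of that form.

### New results

Let $\mathcal P$ be the category of real *locally pseudoconvex F-spaces*. These are the complete Hausdorff topological vector spaces whose topology is given by absolutely homogeneous functions $\|\cdot\|_1\le\|\cdot\|_2\le\cdots$, with $\|\cdot\|_k^{p_k}$ subadditive for some $p_k\in(0,1]$. It contains the categories $\mathrm{Fr}$ of Fréchet spaces and $\mathrm{qBan}$ of quasi-Banach spaces. Write $\mathcal P_{\rm sep}$ for the separable spaces in $\mathcal P$.

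In all these categories, the short exact sequences are the algebraically exact sequences of continuous linear maps. We write $L(V,W)$ for the continuous linear maps. Section 2 defines a natural diffeology on each $V\in\mathcal P$, which is the usual one for Fréchet spaces, and a directed family $\mathcal H(V)$ of Hilbert spaces continuously embedded in $V$.

**Theorem A (ZFC).** *Let $V\in\mathcal P$, and let $W$ be in $\mathcal P$ or a convenient vector space. For all $n\ge0$,*
$$\operatorname{Ext}^n_D(V,W)\cong{\varprojlim_{H\in\mathcal H(V)}}^{\!n}\;L(H,W).$$

**Theorem B.** *Add $\beth_\omega$ Cohen reals to any model of ZFC. In the extension, the natural map*
$$\operatorname{Ext}^n_{\mathcal P}(V,W)\longrightarrow\operatorname{Ext}^n_D(V,W)$$
*is bijective for all $n\geq 0$, all $V\in\mathcal P_{\rm sep}$ and all $W\in\mathcal P$. Moreover:*

1. *$D^b(\mathcal P_{\rm sep})\to D^b(\mathrm{DVect})$ is fully faithful.*
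2. *If $V,W$ are quasi-Banach and $V$ is separable, then $\operatorname{Ext}^n_D(V,W)=\operatorname{Ext}^n_{\rm qBan}(V,W)$.*
3. *If $V,W$ are Fréchet and $V$ is nuclear, then $\operatorname{Ext}^n_D(V,W)=\operatorname{Ext}^n_{\rm Fr}(V,W)$. This group vanishes for $n\ge2$, and also for $n=1$ if $W$ is Banach.*

**Theorem C.**

1. *Under the continuum hypothesis, $\operatorname{Ext}^1_D(V,\mathbb R)\ne0$ for every infinite-dimensional $V\in\mathcal P_{\rm sep}$.*
2. *In ZFC, $\operatorname{Ext}^1_D(\ell^2(\omega_1),\mathbb R)\neq0$.*

Kalton [Ka] proved that every F-space extension of a Hilbert space by $\mathbb R$ splits. Together with Theorems B and C, this gives an analogue of the independence of Whitehead's problem.

**Corollary D.** *Let $V$ be $\ell^2$, $\mathbb R^{\mathbb N}$ or $C^\infty(\mathbb R)$. If ZFC is consistent, it does not decide whether every short exact sequence $0\to\mathbb R\to E\to V\to0$ in $\mathrm{DVect}$ splits.*

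The restrictions in Theorem B are needed. It is not provable in ZFC, by Theorem C(1). It fails without separability, by Theorem C(2). And $\mathcal P$ cannot be replaced by $\mathrm{Fr}$, because Ribe's extension of $\ell^1$ by $\mathbb R$ [Ri] remains nonsplit in $\mathrm{DVect}$ by Proposition 2.2.

Section 3 proves Theorem A by showing that Ext classes commute with integration. Sections 4–7 prove Theorem B, and Section 8 proves Theorem C. Section 9 gives applications to condensed mathematics and to principal bundles. Throughout, $\mathbb N=\{1,2,\dots\}$.

## 2. The diffeology of a space in $\mathcal P$

A *plot* of $V\in\mathcal P$ is a map that is locally of the form $T\circ g$, where $g$ is a smooth map into a Fréchet space $F$ and $T\in L(F,V)$. This makes $V$ a diffeological vector space.

A sequence $v=(v_i)$ in $V$ is *rapidly decreasing* if $(i^mv_i)_i$ is bounded for every $m$. It defines an operator
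$$T_v:\ell^2\to V,\qquad a\mapsto\sum_i a_iv_i.$$
Let $H_v$ be the image of $T_v$ with the quotient Hilbert norm, and let $\mathcal H(V)$ be the set of all such subspaces. It is directed by inclusion, since sequences can be interleaved. The inclusions are bounded by the closed graph theorem.

An operator $T:B'\to B$ between Banach spaces is *smoothing* if
$$T=\sum_i d_i\,\ell_i\otimes b_i,$$
where $d_i\ge0$ is rapidly decreasing and the sequences $\ell_i\in(B')^*$ and $b_i\in B$ are bounded.

**Lemma 2.1.** *Let $V\in\mathcal P$.*

(a) *A rapidly decreasing sequence in $V$ can be written $v_i=d_iw_i$, where $d_i>0$ and both $d$ and $w$ are rapidly decreasing.*

(b) *Every $H\in\mathcal H(V)$ has a smoothing inclusion into some $H'\in\mathcal H(V)$.*

(c) *On each relatively compact open subset of its domain, a plot of $V$ has the form $T_w\circ g$, with $w$ rapidly decreasing and $g$ a smooth map into $\ell^2$.*

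*Proof.* (a) The sequences $u_k=(\|v_i\|_k^{1/2})_i$ lie in the Fréchet space $s$ of rapidly decreasing scalar sequences. For sufficiently small $\varepsilon_k>0$, the series $d=(2^{-i})_i+\sum_k\varepsilon_ku_k$ converges in $s$. Then $\|v_i/d_i\|_k\le u_k(i)/\varepsilon_k$.

(b) Write $v_i=d_iw_i$ as in (a). The inclusion $H_v\to H_w$ is the composite of the isometric section $H_v\to\ell^2$, the diagonal operator $d$, and $T_w$.

(c) By a partition of unity, the plot agrees on the given subset with $T\circ g_0$, where $g_0$ is a compactly supported smooth map into a Fréchet space. Expand $g_0$ in a Fourier series on a large cube, ordered by the size of the frequency. The plot becomes $\sum_i f_iv_i$, where $v$ is rapidly decreasing and each derivative of $f_i$ is uniformly bounded by a polynomial in $i$. Apply (a) and put $g=(d_if_i)_i$. ∎

**Proposition 2.2.** *The functor $\mathcal P\to\mathrm{DVect}$ is fully faithful and exact, and it preserves countable products.*

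*Proof.* Suppose $\varphi:V\to W$ is smooth and linear but not continuous. Then there are $k$ and $v_i\in V$ with $\|v_i\|_i\le4^{-i}$ and $\|\varphi v_i\|_k\ge i$. Choose bump functions with $f_i(1/i)=1$ and $f_i(1/j)=0$ for $j\neq i$, whose derivatives of each order grow polynomially in $i$. The curve $\sum_i f_iv_i=T_{(2^iv_i)}\circ(2^{-i}f_i)_i$ is a plot. Its image under $\varphi$ is a plot, hence continuous, but is unbounded on $[0,1]$. This contradiction proves fullness.

The inclusion of a closed subspace $W\subset E$ is an induction. Indeed, if $T\circ g$ takes values in $W$, then $g$ is smooth into the Fréchet space $T^{-1}(W)$.

A surjection $E\to V$ is open, so null sequences lift to null sequences. By Lemma 2.1(a), rapidly decreasing sequences lift to rapidly decreasing sequences. By Lemma 2.1(c), the surjection is a subduction.

Finally, suppose each component of a map into $\prod_kW_k$ is a plot. By Lemma 2.1(c), on relatively compact open sets the map factors through the Fréchet space $\prod_k\ell^2$. So it is a plot. ∎

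## 3. Smoothing operators annihilate Ext

For $V\in\mathrm{DVect}$ put
$$\Gamma V=C^\infty(\mathbb R,V),\qquad \Gamma_0V=\{u\in\Gamma V:u(0)=0\}.$$
Plots lift globally along linear subductions, by partitions of unity [Wu, §6]. Hence $\Gamma$ is exact, and so is its direct summand $\Gamma_0$. Define
$$(Su)(t)=\tfrac12u\big(\tfrac t2\big)+\tfrac12u\big(\tfrac{t+1}2\big),$$
$$\theta_V:\Gamma_0V\oplus V\to\Gamma V,\qquad(u,a)\mapsto u-Su+a.$$

Curves in a general diffeological vector space cannot be integrated. However, $\theta$ is a natural transformation on all of $\mathrm{DVect}$, and its inverse encodes integration wherever it exists. This is similar in spirit to Clausen and Scholze's characterization of solid groups by the invertibility of $1-\mathrm{shift}$.

**Lemma 3.1.** *If $V$ is in $\mathcal P$ or is convenient, then $\theta_V$ is an isomorphism in $\mathrm{DVect}$. If $V$ is Banach, the $V$-component of $\theta_V^{-1}(c)$ is $\int_0^1c(t)\,dt$.*

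*Proof.* We must show that for each plot $c:U\times\mathbb R\to V$ there are unique plots $u(y,t)$ and $a(y)$ with
$$u-Su+a=c,\qquad u(y,0)=0.$$

First let $V$ be Banach, and work on $U\times(-r,r)$ with $1<r\le\infty$. Put $a(y)=\int_0^1c(y,t)\,dt$. The iterate
$$S^mc(y,t)=2^{-m}\sum_{j=0}^{2^m-1}c\big(y,(t+j)/2^m\big)$$
is a shifted Riemann sum. Thus $S^mc-a$ and each of its partial derivatives are $O(2^{-m})$, locally uniformly. So $\tilde u=\sum_{m\ge0}(S^mc-a)$ is smooth, and $u=\tilde u-\tilde u(\cdot,0)$ is a solution.

For uniqueness, $S$ preserves $\int_0^1$, which determines $a$. If $u=Su$, then $u=\lim S^mu$ is constant in $t$, hence zero.

For $V\in\mathcal P$, Lemma 2.1(c) shows that finitely many plots factor smoothly through one $H\in\mathcal H(V)$ on $U'\times(-r,r)$, whenever $U'$ is relatively compact and $r<\infty$. The Banach case gives existence and uniqueness on these sets, and the solutions glue.

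For convenient $V$, scalar testing gives uniqueness. It also shows that $2^m(S^mc-a)$ is bounded in the convenient space $C^\infty(U\times\mathbb R,V)$ [KM, §§2–3]. So the same series converges. ∎

When $\theta_V$ is invertible, write $I_V:\Gamma V\to V$ for $\mathrm{pr}_V\circ\theta_V^{-1}$. We write pushouts and pullbacks of Ext classes as compositions.

**Theorem 3.2.** *Suppose $\theta_W$ is invertible and $T:B'\to B$ is a smoothing operator between Banach spaces. Then $e\circ T=0$ for every $e\in\operatorname{Ext}_D^n(B,W)$ with $n\ge1$.*

*Proof.* Represent $e$ by an exact sequence
$$0\to W\to E_n\to\cdots\to E_1\to B\to0.$$
A natural transformation $\eta:G\to G'$ between exact functors gives a morphism between the two images of this sequence. Hence $\eta_W\circ G(e)=G'(e)\circ\eta_B$. Taking $G=\Gamma_0\oplus\mathrm{Id}$, we obtain
$$\theta_W\circ G(e)=\Gamma(e)\circ\theta_B,\qquad \mathrm{pr}_W\circ G(e)=e\circ\mathrm{pr}_B.$$
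Therefore
$$e\circ I_B=I_W\circ\Gamma(e).\tag{1}$$
No hypothesis on the middle terms $E_j$ is needed.

Next we express $T=\sum_i d_i\,\ell_i\otimes b_i$ as an integral of operators of rank at most one. The curves
$$\ell(t)=\sum_i\sqrt{2d_i}\cos(2\pi it)\,\ell_i,\qquad b(t)=\sum_i\sqrt{2d_i}\cos(2\pi it)\,b_i$$
are smooth. They define smooth linear maps
$$\hat\ell:B'\to\Gamma\mathbb R,\quad v\mapsto\ell(\cdot)(v),\qquad\qquad m_b:\Gamma\mathbb R\to\Gamma B,\quad f\mapsto fb.$$
Orthogonality of the cosines gives $T=I_B\circ m_b\circ\hat\ell$.

The plot $b$ lifts to a plot $\tilde b$ of $E_1$. Then $f\mapsto f\tilde b$ lifts $m_b$ through $\Gamma E_1\to\Gamma B$, so $\Gamma(e)\circ m_b=0$. By (1),
$$e\circ T=I_W\circ\Gamma(e)\circ m_b\circ\hat\ell=0.\qquad∎$$

An inverse system over a directed set is *pro-zero* if each term receives a zero transition map from some later term. All derived limits of a pro-zero system vanish, because derived limits are functors on pro-groups [Ma, §15].

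**Proposition 3.3.** *Let $V\in\mathrm{DVect}$. Let $(B_x)$ be a directed system of Banach spaces with compatible smooth linear injections into $V$. Suppose every plot of $V$ locally factors smoothly through some $B_x$.*

(a) *For every $W$, the group $\varprojlim^1\operatorname{Hom}_D(B_x,W)$ embeds in $\operatorname{Ext}_D^1(V,W)$.*

(b) *Suppose also that $\theta_W$ is invertible and that each $B_x$ has a smoothing transition map to some $B_y$. Then $\operatorname{Ext}^n_D(V,W)\cong\varprojlim^n\operatorname{Hom}_D(B_x,W)$ for all $n$.*

*Proof.* Consider the bar complex
$$\cdots\to\bigoplus_{x_0\le x_1}B_{x_0}\to\bigoplus_{x_0}B_{x_0}\to V\to0.$$
Exactness in $\mathrm{DVect}$ can be checked on germs of plots at $0\in\mathbb R^m$, for all $m\ge0$. Taking germs commutes with direct sums. By hypothesis, the germs in $V$ are the directed colimit of the germs in the $B_x$. Directed colimits of vector spaces are exact, so the complex is exact.

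Ext turns direct sums in the first variable into products [Wu, §7]. The hyper-Ext spectral sequence of this resolution is therefore
$$E_2^{pq}={\varprojlim}^p\operatorname{Ext}_D^q(B_x,W)\ \Longrightarrow\ \operatorname{Ext}_D^{p+q}(V,W).$$
Its edge map gives (a). In case (b), Theorem 3.2 shows that the systems with $q>0$ are pro-zero. ∎

**Theorem A** follows from Lemma 2.1, Lemma 3.1 and Proposition 3.3(b).

## 4. Reduction to sequence spaces

Let $\ell^{0+}=\bigcap_{p>0}\ell^p$. Given weights $0<A_1\le A_2\le\cdots$ on $\mathbb N$, define
$$K=K(A)=\{a\in\mathbb R^{\mathbb N}:aA_k\in\ell^{0+}\text{ for all }k\},\qquad\|a\|_k=\|aA_k\|_{\ell^{1/k}}.$$
Then $K\in\mathcal P_{\rm sep}$. Write $\delta_i$ for the unit vectors.

**Lemma 4.1.** *Every $V\in\mathcal P_{\rm sep}$ is a quotient of some $K(A)$.*

*Proof.* Choose a sequence $(v_i)$ all of whose tails are dense in $V$. Put $A_k(i)=\|v_i\|_k+2^{-i}$. Then $Q(a)=\sum_i a_iv_i$ defines a continuous map $K\to V$.

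Given $v\in V$, choose $i_1<i_2<\cdots$ with $\|v-\sum_{j\le m}v_{i_j}\|_m\le2^{-m}$. For fixed $k$ we have $A_k(i_m)=O(2^{-m})$. So $a=\sum_m\delta_{i_m}$ belongs to $K$, and $Q(a)=v$. ∎

Let $\Lambda$ be the set of strictly positive elements of $K$, ordered pointwise. It is a lattice, and it contains $x^0=(2^{-i}/A_i(i))_i$. For $x\in\Lambda$, let $K_x$ be the Hilbert space $\{a:a/x\in\ell^2\}\subset K$. For a quasi-Banach space $W$, put
$$M_x=\{\varphi\in W^{\mathbb N}:\ \sup_i x(i)\|\varphi_i\|<\infty\}.$$
The inclusions $M_y\subset M_x$ for $x\le y$ make this an inverse system.

**Lemma 4.2.** *The system $(K_x)$ satisfies the hypotheses of Proposition 3.3(b) for $K$. For quasi-Banach $W$,*
$$\operatorname{Ext}^n_D(K,W)\cong{\varprojlim_{x\in\Lambda}}^{n}M_x.$$

*Proof.* Given $x\in\Lambda$, choose $\varepsilon_k>0$ so small that $d=\sum_k\varepsilon_k(xA_k)^{1/2}$ converges in $\ell^{0+}$ and $d\le1$. Then $y=x/d$ belongs to $\Lambda$, because $yA_k\le(xA_k)^{1/2}/\varepsilon_k$. The decreasing rearrangement of an element of $\ell^{0+}$ is rapidly decreasing. So $K_x\to K_y$ is smoothing.

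If $(v_m)$ is rapidly decreasing in $K$, apply this construction to $x=x^0+\sum_m|v_m|\in\Lambda$. Then $T_v$ is bounded into $K_y$. By Lemma 2.1(c), every plot locally factors through some $K_y$.

Finally, $\varphi\mapsto(\varphi\delta_i)_i$ embeds $L(K_x,W)$ in $M_x$. For $x$ and $y$ as in the first paragraph, each $\varphi\in M_y$ defines a bounded map $a\mapsto\sum_i a_i\varphi_i$ on $K_x$, since $x/y\in\ell^{0+}$. So the cokernel system is pro-zero, and the two systems have the same derived limits. ∎

## 5. A partition property of Cohen reals

Let $\chi$ be the ground model's $\beth_\omega$. Force with finite partial functions $\chi\times\mathbb N\to\mathbb N$, obtaining Cohen reals $r_\beta:\mathbb N\to\mathbb N$ for $\beta<\chi$. Cardinals are preserved. For infinite $\lambda<\chi$, let $\lambda^*$ be the ground model's $(2^\lambda)^+$. Thus $\lambda<\lambda^*<\chi$.

The next lemma is our only use of forcing. See [Ku] for the standard facts in its proof.

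**Lemma 5.1.** *The following holds in the extension. Let $\lambda<\chi$ be infinite, let $|T|\le\lambda$, let $X\subset\chi$ have size $\lambda^*$, and let $f:T\times X\to\mathbb N$. Then $T$ can be partitioned into countably many pieces, each with an attached pair $(m,k)\in\mathbb N^2$, such that for every nonempty finite subset $T_0$ of that piece and every $i\in\mathbb N$,*
$$\big|\{\beta\in X:\ r_\beta(k)=i\text{ and }f(t,\beta)=m\text{ for all }t\in T_0\}\big|\ge\lambda.$$

*Proof.* We may assume that $T=\lambda$ and that $f$ is defined on $\lambda\times\chi$. Work in the ground model. Let $p$ force the hypotheses for names $\dot X,\dot f$, and put $\mu=\lambda^*$. We find $q\le p$ forcing the conclusion.

For at least $\mu$ ordinals $\beta$, there is $q_\beta\le p$ forcing $\beta\in\dot X$. For each such $\beta$ and each $t<\lambda$, choose a maximal antichain deciding $\dot f(t,\beta)$. It is countable. Choose $S_\beta\subset\chi$ of size $\lambda$ containing $\beta$, the support of $q_\beta$, and the supports of the conditions in these antichains. Fix a bijection $j_\beta:\lambda\to S_\beta$ with $j_\beta(0)=\beta$. For a finite partial function $u:\lambda\times\mathbb N\to\mathbb N$, let $u^\beta$ be its copy on $S_\beta\times\mathbb N$.

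By the $\Delta$-system lemma, there is a set $Y$ of $\mu$ such ordinals for which the $S_\beta$ form a $\Delta$-system, with root $R$ say. There are only $2^\lambda$ possible patterns. We may therefore assume that the following do not depend on $\beta\in Y$:

- the map $j_\beta^{-1}|_R$;
- the pullback of $q_\beta$ under $j_\beta$;
- for each $t$, the pullback of the $t$-th antichain, together with the values it decides.

The first condition implies $\beta\notin R$ for $\beta\in Y$. The restriction $q=q_\beta|_R$ is independent of $\beta$. It extends $p$, because the support of $p$ lies in every $S_\beta$.

Let $G\ni q$ be generic. We claim that for each $t$ there is $u_t$ such that $u_t^\beta$ extends both $q_\beta$ and a member of the $t$-th antichain, and $u_t^\beta|_R\in G$. These requirements do not depend on $\beta\in Y$. Given $q'\le q$, the condition $q'|_R\cup q_\beta$ has an extension $u^\beta$ below a member of the antichain, and $u^\beta|_R$ is compatible with $q'$. So the claim follows by density.

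Thus $u_t^\beta$ forces $\beta\in\dot X$ and $\dot f(t,\beta)=m_t$, with $m_t$ independent of $\beta$. Choose $k_t$ with $(0,k_t)\notin\operatorname{dom}u_t$.

In the extension $\lambda\le2^{\aleph_0}$, so $\mathbb N^{\lambda\times\mathbb N}$ has a countable dense subset by the Hewitt–Marczewski–Pondiczery theorem. Choose a member $h_t$ of this subset extending $u_t$. Partition $T$ according to $(m_t,k_t,h_t)$.

Let $T_0$ be a nonempty finite subset of the piece with data $(m,k,h)$, and let $i\in\mathbb N$. Then
$$u=\bigcup_{t\in T_0}u_t\ \cup\ \{((0,k),i)\}$$
is a finite partial function, and $u^\beta|_R\in G$. Off $R$, the conditions $u^\beta$ have pairwise disjoint supports. By genericity, every infinite ground-model subset of $Y$ contains some $\beta$ with $u^\beta\in G$. Partitioning $Y$ into $\mu$ infinite sets in the ground model gives $\mu$ such $\beta$. Each has the required properties. ∎

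## 6. Vanishing of the derived limits

In Sections 6 and 7 we work in the extension of Section 5.

**Theorem 6.1.** *For every $K=K(A)$, every quasi-Banach space $W$ and every $n\ge1$, we have $\operatorname{Ext}^n_D(K,W)=0$.*

We follow the plan of [BHL]: trivialize a cocycle on a configuration of Cohen reals, and use vanishing in lower degrees to show that this suffices. The configurations and the trivialization used here are different from theirs.

For a set $I$, let $\Delta^I$ be the simplicial complex of all nonempty finite subsets of $I$. A *box complex* is a subcomplex of a finite product of such complexes. Its cells are products $s=\sigma_0\times\cdots\times\sigma_j$, and the *entries* of $s$ are the elements of the $\sigma_l$. We use oriented cellular chains $C_\bullet$ with integer coefficients.

Let $\Omega=\Lambda\sqcup\chi$. Define $x_t\in\Lambda$ for $t\in\Omega$ by setting $x_t=t$ for $t\in\Lambda$, and
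$$x_\beta=x^0+\sum_k\frac{2^{-k}}{A_k(r_\beta(k))}\,\delta_{r_\beta(k)}\qquad(\beta<\chi).$$
The series converges because its $k$-th term has $\|\cdot\|_k$ equal to $2^{-k}$. By construction,
$$r_\beta(k)=i\ \Longrightarrow\ x_\beta(i)\ge2^{-k}/A_k(i).\tag{2}$$
We will combine this with the fact that $yA_k$ is bounded for every $y\in\Lambda$ and every $k$.

Fix $z\in\Lambda\cup\{\infty\}$. For a cell $s$ with entries in $\Omega$, let $z_s\in\Lambda$ be the pointwise minimum of $z$ and the $x_t$, for $t$ an entry of $s$. For a box complex $P$ with entries in $\Omega$, let $C^\bullet(P;z)$ consist of the $W^{\mathbb N}$-valued cellular cochains $c$ such that
$$c(s)\in M_{z_s}\quad\text{for every cell }s.$$
This is a complex, since $z_s\le z_{s'}$ when $s'$ is a face of $s$. Write $H^\bullet(P;z)$ for its cohomology.

We have
$$H^n(\Delta^\Omega;\infty)={\varprojlim}^nM_x.\tag{3}$$
To see this, let $\mathbb Z_x$ be the inverse system on $\Lambda$ that is $\mathbb Z$ at $y\le x$ and zero elsewhere. It is projective, and $\operatorname{Hom}(\mathbb Z_x,M)=M_x$. The systems $\bigoplus_{\dim\sigma=n}\mathbb Z_{\min_{t\in\sigma}x_t}$ resolve the constant system $\mathbb Z$, because at $y$ they form the chain complex of the nonempty simplex on $\{t:x_t\ge y\}$.

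By (3) and Lemma 4.2, Theorem 6.1 follows from the next proposition.

**Proposition 6.2.** *There are infinite cardinals $\lambda_0\le\lambda_1\le\cdots<\chi$ such that, whenever $I\subset\Omega$ and $|I\cap\chi|\ge\lambda_n$:*

- *if $n=0$, then $H^0(\Delta^I;z)=M_z$ for all $z\in\Lambda$;*
- *if $n\ge1$, then $H^n(\Delta^I;z)=0$ for all $z\in\Lambda\cup\{\infty\}$.*

*Proof.* Put $\lambda_0=\aleph_0^*$. A $0$-cocycle is a single element $\varphi\in\bigcap_{t\in I}M_{\min(z,x_t)}$. Colour each $\beta\in I\cap\chi$ by an integer bound for $\sup_i\min(z,x_\beta)(i)\|\varphi_i\|$. Apply Lemma 5.1 with $T$ a point. By (2), there are $m,k$ such that
$$\min\big(z(i),\,2^{-k}/A_k(i)\big)\,\|\varphi_i\|\le m\quad\text{for all }i.$$
Since $zA_k$ is bounded, $\varphi\in M_z$. The reverse inclusion is clear.

Now let $n\ge1$, and assume the result in lower degrees. Put
$$\mu_{-1}=\lambda_{n-1},\qquad\mu_j=\mu_{j-1}^*\quad(0\le j\le n),\qquad\lambda_n=\mu_n.$$
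Choose disjoint sets $X_0,\dots,X_n\subset I\cap\chi$ with $|X_j|=\mu_j$. Let $c\in C^n(\Delta^I;z)$ be a cocycle.

**Step 1. A tree on which $c$ is uniformly bounded.** For $\sigma\in X_0\times\cdots\times X_n$, viewed as an oriented simplex, choose $f_n(\sigma)\in\mathbb N$ with
$$f_n(\sigma)\ge\sup_i z_\sigma(i)\|c(\sigma)_i\|.$$
For $j=n,\dots,0$ in turn, apply Lemma 5.1 to $f_j$, with $\lambda=\mu_{j-1}$, $X=X_j$ and $T=X_0\times\cdots\times X_{j-1}$. Number the resulting pieces, and let $f_{j-1}(t)$ be the number of the piece containing $t$.

We now define *good* sequences. The empty sequence is good. Suppose the good sequences of length $j\le n$ have been defined and all lie in one piece of $X_0\times\cdots\times X_{j-1}$. Let $(m_j,k_j)$ be the pair attached to that piece. Call $(t,\beta)$ good if $t$ is good and $f_j(t,\beta)=m_j$. If $j<n$, these sequences all lie in the piece numbered $m_j$, so the recursion continues. We obtain two properties.

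- **(G1)** Given a nonempty finite set of good sequences of length $j\le n$, and given $i\in\mathbb N$, at least $\lambda_{n-1}$ elements $\beta\in X_j$ with $r_\beta(k_j)=i$ extend all of them to good sequences.
- **(G2)** If $\sigma$ is good of length $n+1$, then $z_\sigma(i)\|c(\sigma)_i\|\le m_n$ for all $i$.

**Step 2. Passing to good boxes is injective on $H^n$.** Put $P_{-1}=\Delta^I$. For $0\le j\le n$, let
$$P_j\subset\Delta^I\times\Delta^{X_0}\times\cdots\times\Delta^{X_j}$$
consist of the cells $\sigma\times\sigma_0\times\cdots\times\sigma_j$ for which every element of $\sigma_0\times\cdots\times\sigma_j$ is good.

The cells of $P_j$ over a cell $s$ of $P_{j-1}$ are exactly the cells $s\times\tau$ with $\tau\in\Delta^{X(s)}$. Here $X(s)\subset X_j$ is the set of common good extensions, and $|X(s)|\ge\lambda_{n-1}$ by (G1). Hence $C^\bullet(P_j;z)$ is the total complex of a first-quadrant double complex whose $p$-th column is
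$$\prod_{s\in P_{j-1},\ \dim s=p}C^\bullet(\Delta^{X(s)};z_s).$$
By induction, this column has cohomology $C^p(P_{j-1};z)$ in degree $0$, and zero in degrees $0<q<n$. So the edge map $H^n(P_{j-1};z)\to H^n(P_j;z)$, which is pullback, is injective.

Let $\rho:C_\bullet(P_n)\to C_\bullet(\Delta^I)$ be induced by the first projection. It remains to show that $c\rho$ is a coboundary in $C^\bullet(P_n;z)$.

**Step 3. Vertices that depend on the coordinate $i$.** Regard $I$ as the set of constant sequences in $I^{\mathbb N}$. Extend $c$ to $\Delta^{I^{\mathbb N}}$ by
$$c(\xi_0,\dots,\xi_n)_i=c\big(\xi_0(i),\dots,\xi_n(i)\big)_i,$$
where $c$ is alternating and vanishes on tuples with a repetition. The extension is a $W^{\mathbb N}$-valued cocycle, as one checks in each coordinate.

Let $\widehat P$ be the complex of cells $\sigma_0\times\cdots\times\sigma_n$, with $\sigma_j\subset X_j^{\mathbb N}$, such that $(\xi_0(i),\dots,\xi_n(i))$ is good for all $i$ and all choices $\xi_j\in\sigma_j$. Forgetting the first factor and using constant sequences gives a chain map
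$$\iota:C_\bullet(P_n)\to C_\bullet(\widehat P).$$

Call $\xi\in X_j^{\mathbb N}$ *large* if $r_{\xi(i)}(k_j)=i$ for all $i$. For a cell $s$ of $P_n$, let $\widehat P(s)\subset\widehat P$ consist of the cells each of whose entries is either large or an entry of $s$. These subcomplexes increase with $s$ and carry $\iota$.

Each $\widehat P(s)$ is nonempty and acyclic. To see this, define the analogous complexes with fewer factors, and forget the factors one at a time, starting with the last. The fibre over any cell is a full simplex. It is nonempty, because applying (G1) separately for each $i$ produces a large common extension. By the associated double complex, each projection is a homology isomorphism, and the last target is a point.

The same use of (G1) gives a vertex of $\widehat P$ all of whose entries are large. This vertex lies in every $\widehat P(s)$. By the acyclic carrier theorem, $\iota$ is homotopic to the constant map at that vertex, through a chain homotopy $\kappa$ with $\kappa(s)\in C_\bullet(\widehat P(s))$. Since $n\ge1$,
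$$\iota=\partial\kappa+\kappa\partial\quad\text{on }C_n(P_n).\tag{4}$$

**Step 4. The primitive.** For a cell $\hat s=\sigma_0\times\cdots\times\sigma_n$ of $\widehat P$, let $J(\hat s)\subset\Delta^{I^{\mathbb N}}$ be the join of the disjoint discrete sets $\sigma_0,\dots,\sigma_n$. Its $n$-simplices are exactly the tuples $(\xi_0,\dots,\xi_n)$ with $\xi_j\in\sigma_j$.

A join of $n+1$ nonempty sets has zero reduced homology below degree $n$. So there is an augmentation-preserving chain map
$$g:C_q(\widehat P)\to C_q(\Delta^{I^{\mathbb N}})\qquad(q\le n)$$
carried by $J$. Both $\rho$ and $g\iota$ are carried by the assignment sending $s$ to the full simplex on its entries. Hence there is a homotopy $h$ with the same carrier such that
$$\rho-g\iota=\partial h+h\partial\quad\text{on }C_q(P_n),\ q\le n.\tag{5}$$

Define an $(n-1)$-cochain on $P_n$ by
$$b=ch+cg\kappa.$$
For an $n$-cell $s$, the chain $g\partial\kappa(s)$ is an $n$-cycle in a full simplex. It is therefore a boundary, and $c$ vanishes on it. Equations (4) and (5) now give $c\rho=b\partial$.

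It remains to check that $b(s)\in M_{z_s}$ for each $(n-1)$-cell $s$. This holds for $ch(s)$, because every simplex of $h(s)$ has its vertices among the entries of $s$.

The chain $g\kappa(s)$ is a finite combination of simplices $(\xi_0,\dots,\xi_n)$ that are good in every coordinate, and in which each $\xi_j$ is an entry of $s$ or is large. In the first case, $x_{\xi_j(i)}(i)\ge z_s(i)$. In the second case, (2) gives
$$x_{\xi_j(i)}(i)\ge2^{-k_j}/A_{k_j}(i)\ge\varepsilon z_s(i),$$
with $\varepsilon\in(0,1]$ independent of $i$ and $j$. Also $z\ge z_s$. So (G2) gives
$$z_s(i)\,\|c(\xi_0,\dots,\xi_n)_i\|\le m_n/\varepsilon\quad\text{for all }i.$$
Thus $cg\kappa(s)\in M_{z_s}$, and $c\rho$ is a coboundary in $C^\bullet(P_n;z)$. ∎

## 7. Proof of Theorem B

The first two lemmas hold in ZFC.

**Lemma 7.1.** *Let $\mathcal A$ be $\mathcal P$, $\mathcal P_{\rm sep}$ or $\mathrm{qBan}$, and fix $W\in\mathcal A$. Suppose that, for every separable $V\in\mathcal A$ and every $n\ge1$, each class in $\operatorname{Ext}^n_D(V,W)$ pulls back to zero along some surjection $V'\to V$ in $\mathcal A$. Then $\operatorname{Ext}^n_{\mathcal A}(V,W)\to\operatorname{Ext}^n_D(V,W)$ is bijective for all separable $V\in\mathcal A$ and all $n$.*

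*Proof.* We may always take $V'$ separable. Indeed, in each member $U$ of a countable base of zero-neighbourhoods of $V'$, choose a countable set whose image is dense in the image of $U$. The closed span of these sets maps almost openly to $V$, and hence onto $V$ by the open mapping theorem.

We induct on $n$. The case $n=0$ is Proposition 2.2. Every class in $\operatorname{Ext}_{\mathcal A}^n(V,W)$ is also killed by a surjection, namely the last map of a representing extension. Given a class in either group, choose $0\to Z\to V'\to V\to0$ that kills it, with $V'$ separable. Compare the two exact sequences
$$\operatorname{Ext}^{n-1}(V',W)\to\operatorname{Ext}^{n-1}(Z,W)\to\operatorname{Ext}^n(V,W)\to\operatorname{Ext}^n(V',W).$$
By induction, the comparison map is bijective on the first two terms. It therefore identifies the kernels of the two last arrows. This proves both injectivity and surjectivity. ∎

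**Lemma 7.2.** *Let $W$ be quasi-Banach, $V\in\mathcal P$ and $n\ge1$. Every class in $\operatorname{Ext}^n_{\mathcal P}(V,W)$ is the pullback of an $n$-extension of quasi-Banach spaces. If $V$ is nuclear Fréchet, the class is zero.*

*Proof.* Consider $0\to W\to E\to Z\to0$ in $\mathcal P$. For large $k$, the function $\|\cdot\|_k$ of $E$ defines the topology of $W$. So $W$ is a closed subspace of the quasi-Banach completion $E_k$ of $E/\ker\|\cdot\|_k$. The sequence is the pullback of $0\to W\to E_k\to E_k/W\to0$. The first assertion follows by induction on $n$, using $E_k/W$ as the new coefficient space.

The terms of the resulting extension $0\to W\to\cdots\to E'\to V'\to0$ are all $p$-Banach for some $p>0$. If $V$ is nuclear Fréchet, the map $V\to V'$ factors through the Banach space $V_k$ associated with a seminorm. By nuclearity, $V\to V_k$ has a representation $\sum_i d_i\,\ell_i\otimes b_i$ with $d\in\ell^p$, $(\ell_i)$ equicontinuous and $(b_i)$ bounded [Pi, Ch. 8]. So $V\to V'$ factors through $\ell^p$. Operators from $\ell^p$ lift along surjections of $p$-Banach spaces, so the pullback is zero. ∎

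Now let $W\in\mathcal P$. Let $W_k$ be its associated quasi-Banach spaces, and put $W'=\prod_kW_k$. The linking maps have dense range, so the Mittag-Leffler theorem gives an exact sequence in $\mathcal P$:
$$0\to W\to W'\to W'\to0.\tag{6}$$
Ext commutes with products in the second variable [Wu, §7]. By Proposition 2.2 and Theorem 6.1,
$$\operatorname{Ext}_D^n(K(A),W')=0\quad\text{for all }A\text{ and all }n\ge1.$$
By Lemma 4.1, the hypothesis of Lemma 7.1 holds for $\mathcal A=\mathcal P$ with coefficients $W'$. So the comparison map is bijective for $W'$. The five lemma applied to (6) shows that it is bijective for $W$. This is the main assertion of Theorem B.

*Part (1).* If $W$ is separable, so is $W'$, and the same argument applies with $\mathcal A=\mathcal P_{\rm sep}$. Bijectivity on all Ext groups implies full faithfulness on bounded derived categories, by induction on the lengths of complexes.

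*Part (2).* By the main assertion and Lemma 7.2, each class in $\operatorname{Ext}_D^n(V,W)$ is represented by an extension of quasi-Banach spaces. It is therefore killed by a surjection in $\mathrm{qBan}$. Apply Lemma 7.1.

*Part (3).* Nuclear Fréchet spaces are separable, and we may take the $W_k$ to be Banach. The main assertion and Lemma 7.2 give $\operatorname{Ext}^n_D(V,B)=0$ for every Banach space $B$ and $n\ge1$. The proof of Lemma 7.2, with $p=1$, gives the same classical vanishing in $\mathrm{Fr}$.

In $\mathrm{Fr}$, Ext also commutes with countable products in the second variable, since such products are exact and there are enough injectives [Pa]. So both theories vanish on $(V,W')$ in positive degrees. By (6), both give $\operatorname{coker}\big(L(V,W')\to L(V,W')\big)$ in degree $1$ and zero in higher degrees. ∎

## 8. Proof of Theorem C

**Part (1).** We use a diagonalization in the style of [MP]. Choose a surjection $Q:K\to V$ as in Lemma 4.1. For $x\in\Lambda$, give $H_x=Q(K_x)$ the quotient Hilbert norm. These spaces have the following properties.

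- Every plot of $V$ locally factors through some $H_x$, by Proposition 2.2 and Lemma 4.2.
- Any countably many $H_{x_m}$ lie in one $H_y$. Take $y=\sum_m\varepsilon_mx_m$ with $\varepsilon_m>0$ small.
- No $H_x$ equals $V$. The inclusion $H_x\to V$ is compact, so otherwise $V$ would be locally compact by the open mapping theorem.
- The space $V_0=\operatorname{span}\{Q\delta_i\}$ is dense in every $H_x$.

By the last property, we may regard each $H_x^*$ as a subspace of the algebraic dual $V_0^\#$. If $H_x\subset H_y$, then $H_y^*$ is a dense subspace of $H_x^*$, being the range of the adjoint of an injective operator between Hilbert spaces. It is a proper subspace if $H_x\neq H_y$.

Using the continuum hypothesis, enumerate
$$\Lambda=\{y_\alpha:\alpha<\omega_1\},\qquad V_0^\#=\{\eta_\alpha:\alpha<\omega_1\}.$$
We construct an increasing chain of spaces $B_\alpha\supset H_{y_\alpha}$, each of the form $H_x$, and functionals $\psi_\alpha\in V_0^\#$ such that
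$$\psi_\alpha-\psi_\beta\in B_\beta^*\quad(\beta<\alpha),\qquad\qquad\psi_\alpha-\eta_\alpha\notin B_\alpha^*.\tag{7}$$

At stage $\alpha$, choose spaces $B'\subsetneq B_\alpha$ of the form $H_x$ such that $B'$ contains $H_{y_\alpha}$ and all earlier $B_\beta$. We first find $\psi$ with $\psi-\psi_\beta\in B_\beta^*$ for all $\beta<\alpha$. For $\alpha=0$ take $\psi=0$, and at a successor take the preceding functional.

At a limit, choose an increasing sequence $\alpha_m$ cofinal in $\alpha$. The Banach spaces $B_{\alpha_m}^*$ have dense linking maps. The Mittag-Leffler theorem therefore gives $b_m\in B_{\alpha_m}^*$ with
$$\psi_{\alpha_{m+1}}-\psi_{\alpha_m}=b_m-b_{m+1}.$$
Then $\psi=\psi_{\alpha_m}+b_m$ is independent of $m$ and has the required property.

Choose $\zeta\in(B')^*\setminus B_\alpha^*$. At least one of $\psi$ and $\psi+\zeta$ satisfies (7). Call it $\psi_\alpha$.

The differences $\psi_\alpha-\psi_\beta$ form a $1$-cocycle of the inverse system $(B_\alpha^*)$. If it were a coboundary, there would be $b_\alpha\in B_\alpha^*$ with $\psi_\alpha+b_\alpha$ independent of $\alpha$. The common value would be some $\eta_\gamma$, contradicting (7) at $\gamma$. So $\varprojlim^1B_\alpha^*\ne0$, and Proposition 3.3(a) applies.

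**Part (2).** This parallels [BL, Theorem A]. Plots have separable image, so Proposition 3.3(a) applies to the subspaces $\ell^2(\alpha)$, $\alpha<\omega_1$. In ZFC there are injections $\psi_\alpha:\alpha\to\mathbb N$ such that $\psi_\alpha|_\beta-\psi_\beta$ is finitely supported for all $\beta<\alpha$ [Ku, Ch. II, §5]. These differences form a $1$-cocycle of the system $\ell^2(\alpha)^*=\ell^2(\alpha)$.

If it were a coboundary, there would be $f:\omega_1\to\mathbb R$ with $f|_\alpha-\psi_\alpha\in\ell^2(\alpha)$ for all $\alpha$. The function $f$ is bounded on some countably infinite set, and that set lies in some $\alpha<\omega_1$. Then $\psi_\alpha$ is bounded on an infinite set, contradicting its injectivity. ∎

## 9. Two applications

### Condensed mathematics

Clausen and Scholze [Sc, Theorem 1.1] proved that
$$\operatorname{Ext}^n_{\mathrm{Cond(Ab)}}(\mathcal M_{p'}(S),W)=0$$
for $n\geq1$, $0<p'<p\le1$, $S$ profinite and $W$ a $p$-Banach space. Here $\mathcal M_{p'}(S)$ is the space of $p'$-measures on $S$.

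**Corollary 9.1.** *Let $V$ be nuclear Fréchet and $W$ quasi-Banach. In ZFC,*
$$\operatorname{Ext}^n_D(V,W)\cong\operatorname{Ext}^n_{\mathrm{Cond(Ab)}}(V,W)\quad\text{for all }n.$$
*Hence the condensed groups vanish for all $n\ge1$ after adding $\beth_\omega$ Cohen reals.*

*Proof.* We first show that every compact $C\subset V$ is compact in some member of $\mathcal H(V)$. By the Kōmura–Kōmura theorem [Pi], $V$ is a closed subspace of $s^{\mathbb N}$. Let $x_{k,i}=\sup_{a\in C}|a_{k,i}|$. The vectors $2^ki\,x_{k,i}\delta_{k,i}$, enumerated by increasing $k+i$, are rapidly decreasing in $s^{\mathbb N}$. The set $C$ is bounded in the Hilbert space $H$ that they define.

Choose a smoothing inclusion $H\to H'$. Composing with the orthogonal projection shows that $H\cap V\to H'\cap V$ is smoothing. Its series representation shows that $C$ is bounded in a member of $\mathcal H(V)$. By Lemma 2.1(b), $C$ is compact in a larger member.

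Thus $V=\varinjlim_{H\in\mathcal H(V)}H$ as a condensed group, and the spectral sequence of Proposition 3.3 has a condensed counterpart.

A smoothing operator $\sum_i d_i\,\ell_i\otimes b_i$ factors through $\mathcal M_{p'}(\mathbb N\cup\{\infty\})$ for every $p'\in(0,1)$. Namely, send $v$ to the measure with masses $d_i^{1/2}\ell_i(v)$, and then integrate the null sequence $(d_i^{1/2}b_i)$. By the Clausen–Scholze theorem, the higher rows of the spectral sequence come from pro-zero systems. So the condensed Ext groups are also $\varprojlim^nL(H,W)$. Apply Theorems A and B. ∎

### Principal bundles

A linear subduction is a diffeological principal bundle [Wu, §6].

**Corollary 9.2.** *A nonsplit extension $0\to\mathbb R\to E\to V\to0$ in $\mathrm{DVect}$, with $V\in\mathcal P$, has no smooth section over any nonempty open set. Hence $\ell^1$ and $\ell^2(\omega_1)$ carry diffeological principal $\mathbb R$-bundles that are nowhere locally trivial. Under the continuum hypothesis, so does every infinite-dimensional separable Fréchet space.*

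*Proof.* Consider germs of plots $c(y,t)$ at a point $(y_0,0)$. For $\mathbb R$ and for $V$, multiplication by $t$ is a bijection from all germs to those vanishing on $t=0$. This follows from Hadamard's lemma and Lemma 2.1(c). Both germ functors are exact, so the five lemma gives the same bijection for $E$. Thus plots of $E$ have a derivative at $t=0$, which is linear in the plot and smooth in $y$.

Suppose $\sigma$ is a smooth local section. After translating, we may assume that it is defined near $0$ and that $\sigma(0)=0$. Put
$$\sigma'(v)=\partial_t|_{t=0}\,\sigma(tv).$$
This is a smooth homogeneous section defined on all of $V$. The function $\sigma(au+bv)-\sigma(au)-\sigma(bv)$ of $(a,b)$ is smooth and real-valued, and it vanishes on both axes. Its derivative at the origin is therefore zero, so $\sigma'$ is additive. Hence $\sigma'$ splits the extension, a contradiction.

The examples come from Ribe's extension and Theorem C. ∎
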